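\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Dominance of Restriction Maps]{Dominance of Restriction Maps\\ to Moduli of Bundles on Plane Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Chern classes for which stable bundles on the projective plane restrict to a dense set of bundles with fixed determinant on a smooth plane curve of degree $d$. We do this in rank two for every $d\geq 4$, and in every rank for $d\geq 20$. The answer is the one predicted by counting dimensions, with exactly three exceptions.
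\end{abstract}

\maketitle

\section{Introduction}

Let $C\subset\PP_2$ be any smooth complex curve of degree $d\geq4$ and genus $g=\binom{d-1}{2}$, and let $r\geq 2$. The moduli space $SU_C(r,\Oo_C(c_1))$ of semistable bundles of rank $r$ and determinant $\Oo_C(c_1)$ has dimension $(r^2-1)(g-1)$. Let $M=M(r,c_1,c_2)$ be the moduli space of Gieseker stable vector bundles on $\PP_2$, which we always assume to be non-empty. It is smooth and irreducible of dimension $\Delta-(r^2-1)$, where
$$\Delta=2rc_2-(r-1)c_1^2.$$
We call the restriction map
$$\Phi: M(r,c_1,c_2)\dashrightarrow SU_C(r,\Oo_C(c_1)),\qquad E\mapsto E|_C,$$
dominant if it is defined at the general point and has dense image. Comparing dimensions gives the necessary condition
\begin{equation}\label{count}
\Delta\geq (r^2-1)g.
\end{equation}

Huh \cite{Huh} showed that $\Phi$ is dominant for $d=4$ and $(r,c_1,c_2)=(2,1,4)$, where the target is the Coble quartic. As recalled there, $M(2,1,3)$ dominates only the theta divisor, although it satisfies (\ref{count}). For arbitrary $d$ and $r$, dominance for $c_2\gg0$ follows from the generic vanishing theorems of Donaldson, Friedman, Zuo, Gieseker--Li and O'Grady; see \cite{OG} and Lemma \ref{diff} below. Mathur \cite{Mathur} proved more generally that a bundle on a curve in a smooth projective variety extends to a stable bundle, provided that its determinant extends and its rank is at least the dimension of the variety. These results do not determine the least possible $c_2$.

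In this article we prove the following (Theorems \ref{two} and \ref{main}). \emph{Suppose that $r=2$ and $d\geq4$, or that $r$ is arbitrary and $d\geq20$. Then $\Phi$ is dominant if and only if \textup{(\ref{count})} holds and}
$$(r,d,\Delta)\neq(2,4,11),\ (2,5,20),\ (2,6,31).$$
The bound on $d$ is independent of the rank and the Chern classes. Huh's theorem is the case $(r,d,\Delta)=(2,4,15)$. In the same range we compute the rank of the differential of restriction at a general bundle, for all $\Delta$. For $r\geq3$ and $4\leq d\leq 19$ we do not obtain the exact threshold. There we show that $\Delta\geq(r^2-1)(g+d+3)$ is sufficient, and that quartics have exceptions in every even rank.

The problem is to compute $H^0(\ad E(d-3))$ for general $E$, where $\ad E$ is the bundle of trace-free endomorphisms. Coskun, Huizenga and Kopper \cite{CHK} computed the cohomology of a tensor product of two independently chosen general bundles, one of which has sufficiently divisible Chern character. This does not cover $E^*\otimes E$. We degenerate $E$ to a sheaf whose double dual is split, and obtain an interpolation problem for double points on a flag bundle. We solve it by the Horace method of Alexander and Hirschowitz \cite{AH2}, a splitting into blocks in the spirit of Abo, Ottaviani and Peterson \cite{AOP}, and the semistability of tensor products on a plane cubic. In rank two with even $c_1$, the interpolation problem that arises was solved by Baur and Draisma \cite{BD}.

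The standard facts that we use on bundles over curves and over $\PP_2$ can be found in \cite{LP}.

\section{Degenerating Bundles to Double Points}

Put $P(k)=\binom{k+2}{2}$, so that $g=P(d-3)$. For $E\in M$ and $k\geq0$, stability gives $H^2(\ad E(k))=0$, and hence
\begin{equation}\label{RR}
h^0(\ad E(k))\geq\chi(\ad E(k))=(r^2-1)P(k)-\Delta.
\end{equation}

\begin{lemma}\label{diff}
The cokernel of $H^1(\ad E)\to H^1(\ad E|_C)$ is dual to $H^0(\ad E(d-3))$. The map $\Phi$ is dominant if and only if this space vanishes for general $E\in M$.
\end{lemma}

\begin{proof}
Since $H^2(\ad E)=0$, the cokernel is $H^2(\ad E(-d))$, and Serre duality gives the first assertion. If the cokernel vanishes, a versal deformation of $E$ maps smoothly to the stack of bundles on $C$ with determinant $\Oo_C(c_1)$. That stack is irreducible and its stable locus is dense, so $\Phi$ is dominant. The converse is generic smoothness.
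\end{proof}

After a twist we have $c_1=-a$ with $0\leq a<r$. Let
$$F=\Oo_{\PP_2}^{\oplus(r-a)}\oplus\Oo_{\PP_2}(-1)^{\oplus a},\qquad n=c_2-c_2(F).$$
Then $\Delta=2rn-a(r-a)$, so $n\geq0$ by Bogomolov's inequality. Let $W_k$ be the quotient of $\Hom(F,F(k))$ by the scalar matrices. For $k\geq-1$ its dimension is
$$N_k=(r^2-1)P(k)+a(r-a),$$
and therefore $\chi(\ad E(k))=N_k-2rn$. Consider the flag bundle
$$Y=\{(p,[v],[\ell]) \mid p\in\PP_2,\ v\in F_p,\ \ell\in F_p^*,\ \ell v=0\},$$
which is smooth and irreducible of dimension $2r-1$. For a smooth plane curve $B$, we write $Y_B$ for its preimage in $Y$.

An element $\phi\in W_k$ defines a section $\ell\phi(p)v$ of a line bundle on $Y$. This section vanishes on the fibre over $p$ exactly when $\phi(p)$ is scalar. We say that a section is \emph{singular} at a point, or has a \emph{double point} there, if its first jet vanishes. In a local trivialization of $F$, the section $\phi$ is singular at $(p,[v],[\ell])$ if and only if, for some $\lambda\in\CC$,
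\begin{equation}\label{sing}
\phi(p)v=\lambda v,\qquad \ell\phi(p)=\lambda\ell,\qquad \ell\, d\phi(p)\,v=0.
\end{equation}
Let $w_k(n)$ be the dimension of the space of $\phi\in W_k$ that are singular at $n$ general points of $Y$. It is at least $\max(0,N_k-2rn)$, which we call its \emph{expected value}.

Smoothing an elementary modification at points is a standard way to construct bundles. The next lemma records its effect on twisted endomorphisms.

\begin{lemma}\label{degen}
For general $E\in M$ and $k\geq 0$, we have $h^0(\ad E(k))\leq w_k(n)$.
\end{lemma}

\begin{proof}
Take $n$ general points $(p_i,[v_i],[\ell_i])$ of $Y$, and let $E_0$ be the kernel of $(\ell_i):F\to\bigoplus\CC_{p_i}$. For $j\geq2$ we have $\Hom(E_0,E_0(-j))\subset\Hom(F,F(-j))=0$. By Serre duality $\Ext^2(E_0,E_0)=0$, and $E_0$ is prioritary, that is, $\Ext^2(E_0,E_0(-1))=0$. Moreover $H^2(\mathcal{E}nd\,E_0)=H^2(\mathcal{E}nd\,F)=0$, so the map
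$$\Ext^1(E_0,E_0)\to H^0(\mathcal{E}xt^1(E_0,E_0))$$
is surjective. Thus any choice of first-order deformations near the $p_i$ is realized by a flat family $E_t$ over a smooth curve with local parameter $t$.

Near $p=p_i$, choose coordinates $x,y$ and a frame of $F$ such that $E_0=\Oo^{r-1}\oplus\mathfrak m_p$. Then $v=v_i$ lies in $\CC^{r-1}$. Let $\tau$ be the row $(x,y)$ and let $\sigma$ be the column with entries $-y,x$. Locally $E_0$ is the cokernel of $\binom{0}{\sigma}:\Oo\to\Oo^{r-1}\oplus\Oo^2$, and we choose the deformation given by $\binom{tv}{\sigma}$.

The stack of torsion-free prioritary sheaves with given rank and Chern classes is irreducible \cite{HL}, and it contains the stable bundles. Hence $\dim\Hom(E,E(k))\leq\dim\Hom(E_t,E_t(k))$ for general $t$. By flatness, the spaces $\Hom(E_t,E_t(k))$ have a limit of the same dimension in $\Hom(E_0,E_0(k))\subset\Hom(F,F(k))$. This limit contains the scalars, so it suffices to show that each of its elements $\phi$ satisfies (\ref{sing}) at the chosen points.

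Such a $\phi$ extends to the family. Lifting the extension to the local resolution, we find a block matrix and a function $\mu$ with
$$\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix}\binom{tv}{\sigma}\equiv\mu\binom{tv}{\sigma}\pmod{t^2}.$$
From now on the same letters denote the restrictions to $t=0$. The terms of order zero give $A_{12}=\beta\tau$ and $A_{22}=\mu+\gamma\tau$ for some columns $\beta,\gamma$. The terms of order one, evaluated at $p$, give $A_{11}(p)v=\mu(p)v$ and $A_{21}(p)v=0$. Since
$$\phi=\begin{pmatrix}A_{11}&\beta\\ \tau A_{21}&\mu+\tau\gamma\end{pmatrix},$$
the first two equations of (\ref{sing}) hold with $\lambda=\mu(p)$. The third holds because $\ell\phi v=\tau A_{21}v\in\mathfrak m_p^2$.
\end{proof}

To show that $w_k(n)$ has its expected value for all $n$, it is enough to treat $n=\lfloor N_k/2r\rfloor$ and $n=\lceil N_k/2r\rceil$. All configurations of points below move in irreducible families, and the rank of a system of linear conditions is lower semicontinuous. We may therefore prove several rank assertions about a general configuration by using a different specialization for each.

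The following is the differential Horace lemma of \cite{AH2} in our setting. We include the short proof.

\begin{lemma}\label{horace}
Let $B$ be a smooth plane curve of degree $b$. Let $u,e\geq0$ satisfy $u+e\leq n$ and $N_k-N_{k-b}=(2r-1)u+e$. Assume that
\begin{enumerate}
\item[(a)] $u$ general double points of $Y_B$ impose independent conditions on $W_k|_{Y_B}$;
\item[(b)] $n-u-e$ general double points of $Y$ and $e$ general double points of $Y_B$ impose independent conditions on $W_{k-b}$;
\item[(c)] $w_{k-2b}(n-u-e)=0$.
\end{enumerate}
Then $w_k(n)$ has its expected value.
\end{lemma}

\begin{proof}
Let $f$ be an equation of $B$, and write $W_k=W'\oplus fW_{k-b}$, so that $W'\simeq W_k|_{Y_B}$. Choose general points $y_1,\dots,y_u,z_1,\dots,z_e$ of $Y_B$ and a general set $Z$ of $n-u-e$ points of $Y$. Take local coordinates $(f,s)$ centred at $z_i$, and let $z_i(t)$ be the point $(t,0)$.

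For $t\neq0$, write an element of $W_k$ as $\phi=t\phi'+f\psi$ with $\phi'\in W'$, and require it to be singular at $Z$, at the $y_i$ and at the $z_i(t)$. At $z_i(t)$ we use the functionals $\partial_f\phi$, $t^{-1}\phi-\partial_f\phi$ and $t^{-1}\partial_s\phi$. As $t\to0$ they tend to the values of $\psi$, $\phi'$ and $\partial_s(\phi'+\psi)$ at $z_i$. At $y_i$, the limiting conditions say that $\phi'|_{Y_B}$ is singular and that $\psi$ vanishes. At $Z$, they say that $\psi$ is singular.

By (a), the limiting conditions force $\phi'=0$. Then $\psi$ lies in the space cut out by the conditions in (b), which has dimension
$$N_{k-b}-2r(n-u)+e=N_k-2rn+u.$$
By (c), this space restricts injectively to the irreducible variety $Y_B$. Vanishing at the $u$ general points $y_i$ therefore leaves dimension $\max(0,N_k-2rn)$.
\end{proof}

We also use the Alexander--Hirschowitz theorem \cite{AH1} on $\PP_m$ for $m=2,3$. It says that $s$ general double points impose conditions of maximal rank on the forms of a given degree, except for quadrics with $2\leq s\leq m$ and quartics with $(m,s)=(2,5)$ or $(3,9)$. In the last two cases there is exactly one such quartic up to scale.

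\section{Restricting Bundles of Rank Two}

\begin{lemma}\label{interp2}
Let $r=2$ and $k\geq1$. Then $w_k(n)$ has its expected value, except for
$$(a,k,n)=(1,1,2),\ (1,1,3),\ (0,2,4),\ (0,2,5),\ (1,3,8),$$
where it is larger by one.
\end{lemma}

\begin{proof}
If $a=0$, then $W_k$ is the space of forms of bidegree $(k,2)$ on $Y=\PP_2\times\PP_1$. By Terracini's lemma, $w_k(n)$ is the codimension of the $n$-th secant variety of the corresponding embedding. By \cite[Theorem 1.3]{BD}, it is as expected unless $k=2$ and $n=4,5$, where it equals $3,1$ respectively.

Let $a=1$. The elements of $W_k$ are the expressions
$$f_{k-1}v_1^2+f_kv_1v_2+f_{k+1}v_2^2,$$
where $f_i$ is a ternary form of degree $i$. Setting $v_2=1$, we identify them with the forms of degree $k+1$ on $\PP_3$ that have multiplicity at least $k-1$ at a given point. For $k=1$ these are all quadrics, and $w_1(n)=10,6,3,1,0$ for $n=0,\dots,4$. For $k=2$ they are the cubics through a point, and for $k=3$ they are the quartics with a double point. The Alexander--Hirschowitz theorem settles both cases.

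For $k\geq4$ we use induction and Lemma \ref{horace}, with $|4n-N_k|\leq3$ and $e=0$. Take $(b,u)=(1,k+1)$ if $k$ is even, and $(b,u)=(3,3k)$ if $k$ is odd.

To check (a), let $D_1,D_2$ be general effective divisors on $B$ of degrees $(u-b)/2$ and $(u+b)/2$. Take the points with $v=(1,0)$ over $D_1$ and those with $v=(0,1)$ over $D_2$. The conditions say that $f_{k-1},f_k,f_{k+1}$ restrict to sections of
$$\Oo_B(k-1)(-2D_1),\qquad\Oo_B(k)(-D_1-D_2),\qquad\Oo_B(k+1)(-2D_2).$$
These line bundles have degree $-1$ on a line, or are non-trivial of degree zero on a cubic. They have no cohomology, which proves (a).

For $k=4$ we have $n-u\in\{6,7\}$, and (b) and (c) follow from the cases $k=3$ and $k=2$. For $k=5$ we have $n-u=1$, so (b) follows from the case $k=2$, and (c) follows from $N_{-1}=1$. For $k\geq6$ we have $k-b\geq4$ and $N_{k-b}-4(n-u)\geq u-3>0$, so (b) holds by induction. Also $4(n-u)-N_{k-2b}$ is at least $2k-4$ for even $k$, and at least $6k-30$ for odd $k$. It is thus at least $8$. All the exceptions have $4n-N_k\leq2$, so (c) holds by induction.
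\end{proof}

\begin{theorem}\label{two}
Let $r=2$ and $d\geq4$. For general $E\in M$ we have
$$h^0(\ad E(d-3))=\max(0,3g-\Delta),$$
except for $(d,\Delta)=(4,7),(4,11),(5,16),(5,20),(6,31)$, where it is larger by one. Consequently $\Phi$ is dominant if and only if $\Delta\geq3g$ and $(d,\Delta)\neq(4,11),(5,20),(6,31)$.
\end{theorem}

\begin{proof}
Lemmas \ref{degen} and \ref{interp2} give the upper bounds. Outside the five exceptions, (\ref{RR}) gives the lower bound. In the exceptional cases, twist $E$ so that $c_1=d-3$. Then $\ad E(d-3)=S^2E$ and $H^2(E)=0$, while
$$\chi(E)=(d^2-1-\Delta)/4$$
equals $2,1,2,1,1$ respectively. One non-zero section of $E$ gives a non-zero section of $S^2E$. Two independent sections give three independent ones, because binary quadratic forms factor. This gives the required lower bounds $3,1,3,1,1$. The last assertion follows from Lemma \ref{diff}.
\end{proof}

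\begin{remark}
In these terms, the dominance of $M(2,1,4)$ over the Coble quartic comes from the fact that no quadric surface is singular at four general points. In each of the three cases where dominance fails unexpectedly, the restricted bundles have determinant $K_C$ after a twist, and they all have a section.
\end{remark}

\section{Restricting Bundles of Higher Rank}

Replacing $F$ by $F^*(-1)$ exchanges $v$ with $\ell$ and does not change $w_k(n)$. So we assume that $a\leq r/2$. Write $F=\bigoplus_{i=1}^r\Oo(-\epsilon_i)$ with $\epsilon_i\in\{0,1\}$ and $\epsilon_1=0$, and denote the coordinate directions by $\ee_i$ and their duals by $\ee_i^*$. Fix a smooth cubic $B$.

We identify $W_k$ with the space of matrices $(\phi_{il})$ of forms of degrees $k-\epsilon_i+\epsilon_l$ such that $\phi_{11}=0$. Let $X=\{(p,[v])\}$ be the bundle of lines in $F$, and let $X'=\{v_1=0\}\subset X$. The row $\phi_i\in H^0(F^*(k-\epsilon_i))$ defines a section $\phi_i(p)v$ of a line bundle on $X$. Consider two types of systems of $2r$ linear conditions on $W_k$.
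\begin{itemize}
\item \emph{Type} I, at $(p,[v])\in X$ with a non-zero $\ell\in F_p^*$ such that $\ell_1=0$. The rows $\phi_2,\dots,\phi_r$ vanish at $(p,[v])$, and $\sum_{i\geq2}\ell_i\phi_i$ is singular there.
\item \emph{Type} II, at $(p,[v])\in X'$. The rows $\phi_2,\dots,\phi_r$ vanish at $(p,[v])$, and $\phi_1|_{X'}$ is singular there.
\end{itemize}
For $v=\ee_l$, a row vanishes at $(p,[v])$ when its $l$-th entry vanishes at $p$. It is singular at $(p,[v])$ when all its entries vanish at $p$ and the $l$-th entry is singular at $p$. We refer to the specialization $v=\ee_l$ as \emph{assigning} the point to the $l$-th entry.

\begin{lemma}\label{types}
Conditions of either type are limits of double point conditions on $Y$ over the same point $p$, after a rescaling of $W_k$ that is common to all points. The same holds on $Y_B$, with $X$ and $X'$ replaced by their restrictions $X_B$ and $X'_B$.
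\end{lemma}

\begin{proof}
Let $Y_s$ be defined by $\ell_1v_1+s\sum_{i\geq2}\ell_iv_i=0$. For $s\neq0$, rescaling $\ell_1$ identifies $Y_s$ with $Y$, and it acts on $W_k$ by rescaling the first row. The fibre $Y_0$ is the union of $\{\ell_1=0\}$ and $\{v_1=0\}$. Away from their intersection the family is smooth over $\mathbb A^1\times\PP_2$, so double points of $Y_0$ there deform with $p$ fixed. A double point with $\ell_1=0$ and $v_1\neq0$ gives the general condition of type I. A double point with $v_1=0$ and $\ell=\ee_1^*$ gives type II. The argument over $B$ is identical.
\end{proof}

\begin{lemma}\label{plane}
Consider $\pi$ general double points and $s$ general simple points of $\PP_2$.
\begin{enumerate}
\item[(i)] If $3\pi+s>P(t)$, no non-zero form of degree $t$ satisfies these conditions.
\item[(ii)] Add $\sigma<3t$ general points of $B$. If $t\geq5$ and $3\pi+s+\sigma\leq P(t)$, all the conditions are independent in degree $t$.
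\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the Alexander--Hirschowitz theorem, since its two exceptions in the plane have $3\pi=P(t)$ and a unique curve. For (ii), increase $s$ until equality holds. The points off $B$ then cut out a space of dimension $\sigma$. It restricts injectively to $B$ by (i), because $3\pi+s>P(t)-3t=P(t-3)$. So $\sigma$ general points of $B$ reduce it to zero.
\end{proof}

\begin{proposition}\label{vanish}
Let $r\geq2$ and $k\geq1$. If $2rn\geq(r^2-1)(P(k+1)+4)$, then $w_k(n)=0$.
\end{proposition}

\begin{proof}
Put $T=P(k+1)+1$. By Lemma \ref{plane}(i), an entry vanishes once it receives $T$ conditions from general simple and double points. Take $q=(r-1)\lceil T/(r+1)\rceil$ points of type II. Assigned evenly, they give $q+2q/(r-1)\geq T$ conditions to each of $\phi_{12},\dots,\phi_{1r}$. So the first row vanishes.

Put $\pi=\lfloor(n-q)/(r-1)\rfloor$. Then $(r+1)\pi\geq\frac{r+1}{r-1}n-T-2r$, and the hypothesis $2rn\geq(r^2-1)(T+3)$ yields
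\begin{equation}\label{enough}
(r+1)\pi\geq T,\qquad n+(r+1)\pi\geq r(T+1).
\end{equation}
Take the other $n-q$ points of type I, with $\ell=\ee_i^*$ at $\pi$ or more of them for each $i\geq2$. Each row $\phi_i$ with $i\geq2$ then has $\pi$ general double points and $n-\pi$ simple points. Of the latter, $q$ are general on $X'$ and the rest are general on $X$.

However we assign these points, the double points give $\pi$ conditions to every entry. Assigning a double or simple point to an entry gives that entry two more or one more, respectively. Assign points of type I to the first entry until it has at least $T$ conditions. This is possible because $n-q+2\pi\geq(r+1)\pi\geq T$. Then fill the other entries in turn with the remaining points. No assignment takes an entry beyond $T+1$ conditions, and $n+(r+1)\pi$ conditions are available in total. By (\ref{enough}) every entry is filled, so $\phi_i=0$.
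\end{proof}

Since $2rn\geq\Delta$ and $P(d-2)+4=g+d+3$, Lemmas \ref{diff} and \ref{degen} give the following.

\begin{corollary}\label{all}
For all $r\geq2$ and $d\geq4$, the map $\Phi$ is dominant if $\Delta\geq(r^2-1)(g+d+3)$.
\end{corollary}

For the sharp bound we treat many rows at once on $B$. By a \emph{modification} of a bundle on $B$ at $s$ points, we mean the kernel of a surjection onto the structure sheaf of $s$ distinct points.

\begin{lemma}\label{ss}
Let $V$ be a direct sum of $\rho$ line bundles on $B$, each of degree at least $\delta$. If $\deg V-s<\rho(\delta-1)$, then a general modification of $V$ at $s$ general points is semistable.
\end{lemma}

\begin{proof}
There is a semistable bundle $U$ of rank $\rho$ and degree $\deg V-s$ \cite{At}. The bundle $U^*\otimes V$ is a sum of semistable bundles of slope greater than one, so it is globally generated. By Bertini's theorem, the determinant of a general map $U\to V$ has simple zeros. Thus $U$ is a modification of $V$ at $s$ points, and semistability is an open condition.
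\end{proof}

We apply this as follows. Let $V$ be a bundle of rank $c$ on $B$, and regard $\phi\in H^0(V\otimes F^*(t)|_B)$ as a block of $c$ rows. Require all rows to vanish at points $(p_i,[v_i])$ for $i\leq n_1$, and require $\ell_i\phi$ to be singular on $X_B$ at these points for $i\leq x_1$, where $x_1\leq n_1$. In local frames adapted to $v_i$ and $\ell_i$, the first requirement says that one column vanishes at $p_i$. The second adds that one row vanishes at $p_i$ and that their common entry vanishes twice. Hence the conditions define the subsheaf $U\otimes U'(t)$, where $U$ is the modification of $V$ by the $\ell_i$, and $U'$ is the modification of $F^*|_B$ by the $v_i$. Its degree is
\begin{equation}\label{deg}
\deg(V\otimes F^*(t)|_B)-cn_1-rx_1.
\end{equation}
If $U$ and $U'$ are semistable, so is $U\otimes U'(t)$. If moreover (\ref{deg}) is positive, then $H^1(U\otimes U'(t))=0$, and the conditions are independent.

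\begin{lemma}\label{cubic}
Let $r\geq3$ and $k\geq17$. Define integers $u,e$ by
$$3k(r^2-1)=(2r-1)u+e,\qquad 3a+r\leq e\leq3a+3r-2.$$
Then $u\geq\frac32kr-3$, and $u$ general double points of $Y_B$ impose independent conditions on $W_k|_{Y_B}$.
\end{lemma}

\begin{proof}
The bound follows from $r^2-1\geq r(2r-1)/2$ and $e\leq3(2r-1)$. It implies $u>3k+4r$. Put $\tau=\lceil3k/r\rceil$ and $q=3k-\tau\leq(r-1)\tau$. Over $B$, take $u-q$ general points of type I and $q$ points of type II. Assign at most $\tau$ of the latter to each entry $l\geq2$.

Restriction of forms to $B$ is surjective. Each of $\phi_{12},\dots,\phi_{1r}$ is a section of a line bundle of degree at least $3k$ on $B$. It must vanish on a divisor of general class and degree at most $q+\tau=3k$. These conditions are independent.

For the other rows, take $V=\bigoplus_{i\geq2}\Oo_B(-\epsilon_i)$, $n_1=u$ and $x_1=u-q$. The bundle $U$ is semistable by Lemma \ref{ss} with $\delta=-3$, since $u-q>4(r-1)$. The points of type II modify $F^*|_B$ to a sum of line bundles of degrees at least $-\tau$. Since $3a-u<-r(\tau+1)$, the same lemma shows that $U'$ is semistable. Finally, (\ref{deg}) equals
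\[3kr(r-1)-3a-(r-1)u-r(u-q)=e-3a-(r\tau-3k)>0.\qedhere\]
\end{proof}

\begin{lemma}\label{indep}
Let $r\geq3$, $j\geq14$ and $2rn\leq N_j-a(j+2)-6r$. Take $n$ double points of $Y$, of which $e\leq3a+3r-2$ are supported at general points of $Y_B$ and the rest are general. They impose independent conditions on $W_j$.
\end{lemma}

\begin{proof}
We may assume that $n$ is as large as the inequality allows. Put
$$G=P(j),\qquad\alpha=\frac{r^2+1}{2r(r+1)}\geq\frac5{12}.$$

\emph{Step 1: dividing the points among blocks.} Divide the rows $2,\dots,r$ into at most three blocks, each with constant $\epsilon_i$ and at most $r/2$ rows. For a block with $c$ rows, let $t=j-\epsilon_i\in\{j-1,j\}$, and put
$$h=h^0(F^*(t))=rP(t)+a(t+2),\qquad x=\left\lfloor\frac{c(h-n-1)}{r+1}\right\rfloor.$$
We have $r(G-j-1)+a(j+1)\leq h\leq rG+r(j+2)/2$. The choice of $n$ gives
$$-\frac{j+2}{4}-4<n-\frac{(r^2-1)G}{2r}\leq\frac a2-3.$$
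It follows that
\begin{equation}\label{xc}
\alpha G-j-2<x/c<\alpha G+j/2+1.
\end{equation}
Since $j\geq14$, this implies $x/c>\max(j+20,\,2j)$ for every block.

Put $q=n-\sum x$, the sum being over the blocks. We have $\sum ch=N_j-(r-1)G-a(j+2)$. Hence, for some $\eta$ with $0\leq\eta\leq3r$,
$$(r+1)q=(r-1)(G+1)+\bigl(2rn-N_j+a(j+2)\bigr)+\eta.$$
The middle term lies between $-8r$ and $-6r$, so
\begin{equation}\label{q}
0\leq(r+1)q\leq(r-1)(G-2).
\end{equation}

Using Lemma \ref{types}, take $q$ points of type II. For each block, take $x$ points of type I whose $\ell$ is general among the covectors supported on that block. We call these the points \emph{of} the block. Since $e\leq6(r-1)$, we can choose the $e$ points over $B$ to be of type I, with at most $6c$ of them in a block of size $c$.

The conditions now split into conditions on the first row and conditions on each block. Those on the first row are independent by Lemma \ref{plane}(ii): assigned evenly, they give each entry at most $q+2\lceil q/(r-1)\rceil\leq G$ conditions, by (\ref{q}). It remains to treat one block at a time. All its rows must vanish at all $n$ points, and $\ell\phi$ must be singular at its own $x$ points.

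\emph{Step 2: moving points to the cubic.} Put $m=\deg F^*(t)|_B=3(rt+a)$ and
$$\pi=\lceil x/c\rceil-(2t-2),\quad x_1=x-c\pi,\quad\xi=x_1/c,\quad n_1=m-1-\lfloor r\xi\rfloor.$$
Then $\pi\geq0$ and $2t-3<\xi\leq2t-2$. We claim that
\begin{equation}\label{room}
3a+3r-1\leq n_1-x_1\leq n-q-x-r.
\end{equation}
The first inequality follows from $(r+c)\xi\leq3r(t-1)$. For the second, we use
$$n_1-x_1+r<r(t+\tfrac{11}2)-c(2t-3)\leq(r-1-c)(t+20)\leq n-q-x.$$
The last step is the bound $x/c>j+20$ for the other blocks. The middle step is linear in $c$, so it suffices to check it for $c=1$ and, when $r\geq4$, for $c=r/2$. There it reads $14\leq\frac{29}2(r-2)$ and $7r\leq(r/2-1)(t+20)$, and both hold.

Specialize so that exactly $x_1$ points of our block and $n_1-x_1$ points of the other blocks lie over $B$. By (\ref{room}) and $x_1\geq6c$, we can include the $e$ prescribed points among them, and at least $r$ points of the other blocks remain general.

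The conditions on the restriction of the block to $B$ are those described before Lemma \ref{cubic}, with $V=\Oo_B^{\oplus c}$. Both modifications are semistable by Lemma \ref{ss}, since $x_1>c$ and $n_1>3a+r$. The degree (\ref{deg}) is $c(1+\lfloor r\xi\rfloor-r\xi)>0$. So these conditions are independent.

\emph{Step 3: the residual conditions.} Let $f$ be an equation of $B$. It now suffices to prove that the remaining conditions are independent on the blocks $f\psi$, where $\psi$ has rows in $H^0(F^*(t-3))$. They consist of the conditions at the points off $B$, and of one condition $\ell\psi(p)v=0$ at each of the $x_1$ points of our block over $B$.

Specialize the covectors $\ell$ evenly to coordinate covectors, so that the rows separate. Each row receives $\pi$ general double points of $X$, at most $\lceil\xi\rceil=2t-2$ general simple points of $X_B$, and $n-n_1-\pi$ further simple points. Of the last, $q$ are general on $X'$, and the others, at least $r$ in number, are general on $X$. The number of conditions on a row is at most
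$$n+(r+1)\pi+\lceil\xi\rceil+\lfloor r\xi\rfloor+1-m<n+(r+1)\frac xc+2-m\leq h-m+1.$$
So it is at most $h-m=h^0(F^*(t-3))$.

We assign the points to the entries of the row so that no entry receives more conditions than the dimension of its space of forms. Every entry receives $\pi$ conditions from the double points in any case. First assign the $q$ points of $X'$ evenly to the entries $l\geq2$. They fit, because (\ref{xc}), (\ref{q}) and $\alpha+\frac1{r+1}=\frac{r+1}{2r}\leq\frac23$ give, for $j\geq14$,
$$\pi+\frac q{r-1}<\frac23G-\frac32j+6\leq G-4j+2=P(j-4)\leq P(t-3).$$
The room left in the $r$ entries totals at least $2\pi+r$. We can therefore assign the double points one at a time, each to an entry with room for two more conditions. The other simple points fit into the remaining room. Since $2t-2<3(t-3)$, Lemma \ref{plane}(ii) shows that the conditions on every entry are independent.
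\end{proof}

We can now prove the main theorem in higher rank.

\begin{theorem}\label{main}
Let $C$ be a smooth plane curve of degree $d\geq20$, and let $r\geq2$. For general $E\in M(r,c_1,c_2)$ we have
$$h^0(\ad E(d-3))=\max\bigl(0,(r^2-1)g-\Delta\bigr).$$
The restriction map
$$\Phi:M(r,c_1,c_2)\dashrightarrow SU_C(r,\Oo_C(c_1))$$
is dominant if and only if $\Delta\geq(r^2-1)g$.
\end{theorem}

\begin{proof}
By Theorem \ref{two} we may assume that $r\geq3$. Put $k=d-3\geq17$ and $j=k-3\geq14$. By (\ref{RR}) and Lemmas \ref{diff} and \ref{degen}, it suffices to show that $w_k(n)$ has its expected value whenever $|2rn-N_k|\leq2r-1$. We apply Lemma \ref{horace} to the cubic $B$, with $u,e$ as in Lemma \ref{cubic}. We have $N_k-N_j=3k(r^2-1)$, and that lemma gives (a).

The bounds on $u$ and $e$, together with $a\leq r/2$, give $u-e-a(j+2)\geq r(j-1)-1$. Hence
$$2r(n-u)\leq N_j+e-u+2r-1\leq N_j-a(j+2)-6r.$$
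So Lemma \ref{indep} applies to $n-u$ points. The conditions in (b) are among those shown there to be independent.

Finally, $u\leq\frac35(j+3)(r^2-1)$ and $(2r-1)(e+1)\leq9(r^2-1)$. Since $P(j)=P(j-2)+2j+1$, we obtain
$$2r(n-u-e)\geq N_j-u-(2r-1)(e+1)\geq(r^2-1)\bigl(P(j-2)+4\bigr).$$
In particular $u+e\leq n$, and Proposition \ref{vanish} gives $w_{k-6}(n-u-e)=0$. This is (c).
\end{proof}

\begin{remark}
On a quartic, (\ref{count}) fails to be sufficient in every even rank. Take $r=2m$, $c_1=m$ and $c_2=(m^2+7m-2)/2$. Then $\Delta=15m^2-4m\geq3(r^2-1)$. Since $\Delta>2r^2$, the space $M$ is non-empty by the Dr\'ezet--Le Potier theorem \cite{LP}. Every $E\in M$ has $\chi(E)=1$ and $H^2(E)=H^0(E(-4))=0$, so $H^0(E|_C)\neq0$. A general bundle in $SU_C(2m,\Oo_C(m))$ has no section, as one sees from $(L\oplus (K_C\otimes L^{-1}))^{\oplus m}$ with $L$ general of degree two. Hence $\Phi$ is not dominant.

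Some lower bound on $d$ is therefore needed in Theorem \ref{main}, but we do not claim that $20$ is the best one. By Corollary \ref{all}, the cases that remain undecided all have $r\geq3$, $4\leq d\leq19$ and $g\leq\Delta/(r^2-1)<g+d+3$.
\end{remark}

\end{document}
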